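\documentclass{amsart}
\usepackage{amssymb}

\title{Digraphs, three-term syzygies, and a local criterion for power ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathbb{K}}
\def\Hilb{\operatorname{Hilb}}

\begin{document}

\begin{abstract}
A monotone family of monomials $m_I$ determines two ideals. One is generated by the $m_I$, and the other by the powers $(\sum_{i\in I}x_i)^{\deg m_I}$. Postnikov and Shapiro proved that the two ideals have equal Hilbert series when the family comes from an undirected graph, and asked when equality holds in general. We give a sufficient condition that involves only two subsets at a time. It is also necessary for all strict families, and for all digraphs in which every vertex has an edge to the root. We deduce a complete list of the strictly decreasing degree functions $\rho$ for which $\rho$-parking functions give a basis of the power algebra. The list contains counterexamples, in any number $n\geq 3$ of variables, to the general form of the Postnikov--Shapiro conjecture on Betti numbers. The proof applies deletion and contraction to a module of syzygies.
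\end{abstract}

\maketitle

\section{Introduction}

The Matrix-Tree Theorem counts spanning trees of a graph by a determinant, and it works equally well for directed graphs. The same determinant counts $G$-parking functions, which are the exponent vectors of the standard monomials of a monomial algebra $\A_G$.

Postnikov and Shapiro~\cite{PS} attached to an undirected graph a second algebra $\B_G$, whose relations are powers of linear forms, and showed that the same monomials form a basis of $\B_G$. Both algebras make sense for a digraph, and more generally for any monotone family of monomials. In this generality the standard monomials still span $\B$, but they can be linearly dependent. In \cite[Section~5]{PS} the authors ask for a general class with $\Hilb\A=\Hilb\B$. In \cite[Section~12]{PS} they ask for which degree functions $\rho=(\rho_1,\dots,\rho_n)$ the equality holds. Their computations found it for $(9,6,4,2)$ and $(8,6,5,3)$, for instance, but not for $(9,6,3,1)$.

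We show that the answer is local. For disjoint sets of vertices $I$ and $J$, a monotone family defines a number $e(I,J)$, which for a digraph is the number of edges from $I$ to $J$. If
\[
|e(I,J)-e(J,I)|\leq 1
\]
for all $I$ and $J$, then the standard monomials form a basis of $\B$. For strict families the converse holds. For a digraph it is enough to test connected sets, and this test is exact when every vertex has an edge to the root.

For strictly decreasing $\rho$ the inequalities can be solved. The Hilbert series agree exactly when $\rho$ is an arithmetic progression with its first term changed by at most one, apart from two additional families for $n=4$. This accounts for every computation reported in \cite[Section~12]{PS}. It also shows that equal Hilbert series do not imply equal Betti numbers, contrary to \cite[Conjecture~6.10]{PS}.

The difficulty lies in bounding $\dim\B$ from below. For an undirected graph this is done in~\cite{PS} with products of linear forms indexed by edges, and a general family has no edges to use. We present the power ideal by its generators and their three-term relations, and bound the resulting module from above. No enumeration of trees is needed.

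These results have limits. We classify degree functions only when their values are distinct, and Example~\ref{ex:331} shows that the criterion is not necessary otherwise. Our counterexamples do not touch the special case of \cite[Conjecture~6.10]{PS} for undirected graphs. We also make no progress on the larger problem behind monomial bases of this kind, Stanley's conjecture on $h$-vectors of matroids; see~\cite{Oh} for its status.

\medskip
The paper is arranged as follows. Section~\ref{sec:families} defines balanced pairs and states Theorems~\ref{th:suff} and~\ref{th:strict}. Section~\ref{sec:digraphs} states the criterion for digraphs, Theorem~\ref{th:digraph}, and Section~\ref{sec:examples} gives examples. Section~\ref{sec:dc} introduces deletion and contraction of families. In Section~\ref{sec:syz} we carry these operations over to syzygies and prove Theorem~\ref{th:suff}. The converse statements are proved in Section~\ref{sec:converse}. Section~\ref{sec:zonotopal} compares our results with earlier work. Section~\ref{sec:rho} treats degree functions and Betti numbers.

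\section{Monotone families and balanced pairs}
\label{sec:families}

Let $\K$ be a field of characteristic zero. For a finite set $V$ of \emph{vertices}, put $S=\K[x_i\mid i\in V]$, and write $x_I=\sum_{i\in I}x_i$.

A \emph{monotone family} $d$ on $V$ is a collection of non-negative integers $d_I(i)$, for $i\in I\subseteq V$, such that $d_I(i)\geq d_L(i)$ whenever $I\subseteq L$. For nonempty $I$ let
\[
m_I=\prod_{i\in I}x_i^{d_I(i)},\qquad D_I=\deg m_I,\qquad p_I=x_I^{D_I}.
\]
Let $\I_d$ and $\J_d$ be the ideals generated by the $m_I$ and by the $p_I$, respectively. The graded algebras
\[
\A_d=S/\I_d,\qquad \B_d=S/\J_d
\]
are finite-dimensional. The monomials outside $\I_d$ are called \emph{standard}. They span $\B_d$ by \cite[Lemma~5.1 and Theorem~5.2]{PS}; Lemma~\ref{lem:dc} below includes a proof. We call $d$ \emph{tight} if they form a basis of $\B_d$. This is equivalent to $\dim\A_d=\dim\B_d$, and to the equality $\Hilb\A_d=\Hilb\B_d$ of Hilbert series.

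By a \emph{pair} $(I,J)$ we always mean two disjoint nonempty subsets of $V$. Put
\[
r(I,J)=\sum_{i\in I}d_{I\cup J}(i),\qquad e(I,J)=D_I-r(I,J),\qquad
\omega(I,J)=e(I,J)-e(J,I).
\]
The pair is \emph{balanced} if $|\omega(I,J)|\leq 1$. Since $D_{I\cup J}=r(I,J)+r(J,I)$, we have
\begin{equation}
D_I+D_{I\cup J}-D_J=2\,r(I,J)+\omega(I,J).
\label{eq:key}
\end{equation}

An undirected graph $\Gamma$ on $V$ \emph{carries} $d$ if $d_I(i)=d_{I\cup\{j\}}(i)$ whenever $i\in I$ and $j\notin I$ are not adjacent. The complete graph carries every family. A set of vertices is \emph{connected} if it induces a connected subgraph of $\Gamma$.

A syzygy of the generators $p_L$ is a \emph{three-term syzygy} if it involves only $p_I$, $p_J$, and $p_{I\cup J}$ for some balanced pair $(I,J)$.

\begin{theorem}
\label{th:suff}
Let $d$ be a monotone family carried by $\Gamma$, and suppose that every pair of connected sets is balanced. Then $d$ is tight. Moreover, the three-term syzygies generate all syzygies of the polynomials $p_L$.
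\end{theorem}

Call $d$ \emph{strict} if all $d_I(i)$ are positive and $d_I(i)>d_L(i)$ whenever $I\subsetneq L$. These are the conditions of \cite[Proposition~6.7]{PS}.

\begin{theorem}
\label{th:strict}
A strict monotone family is tight if and only if all pairs are balanced.
\end{theorem}

\section{Power algebras of digraphs}
\label{sec:digraphs}

Let $G$ be a digraph on $0,1,\dots,n$ with root $0$ and with $a_{ij}$ edges from $i$ to $j$. It defines a monotone family on $V=\{1,\dots,n\}$ by
\[
d_I(i)=\sum_{j\in\{0,\dots,n\}\setminus I}a_{ij}.
\]
We write $\A_G$ and $\B_G$ for its algebras. The exponent vectors of the standard monomials are the \emph{$G$-parking functions}. By \cite[Theorem~2.1]{PS}, their number is the number $N_G$ of spanning trees oriented toward the root.

Here $e(I,J)$ is the number of edges from $I$ to $J$. The family is carried by the graph $\Gamma$ on $V$ in which $i$ and $j$ are adjacent when $a_{ij}+a_{ji}>0$. Connectedness refers to this graph.

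\begin{theorem}
\label{th:digraph}
Suppose that $|e(I,J)-e(J,I)|\leq 1$ for every pair of connected subsets of $V$. Then the monomials $x^b$, for $G$-parking functions $b$, form a basis of $\B_G$, and $\dim\B_G=N_G$.

Conversely, if $a_{i0}>0$ for all $i\in V$ and $\dim\B_G=N_G$, then these inequalities hold.
\end{theorem}

The criterion becomes explicit when $\Gamma$ is complete. The \emph{excess digraph} of $G$ has $\max(a_{ij}-a_{ji},0)$ edges from $i$ to $j$, for $i,j\in V$.

\begin{corollary}
\label{cor:excess}
Suppose that $\Gamma$ is complete and $a_{i0}>0$ for all $i\in V$. Then $\dim\B_G=N_G$ if and only if the edges of the excess digraph form a directed path with at most three edges, or a directed cycle with three, four, or five edges.
\end{corollary}

\begin{proof}
The numbers $\omega(I,J)$ can be computed in the excess digraph. Suppose that all pairs are balanced. Taking $I$ to be one vertex shows that all in-degrees and out-degrees there are at most one. If $a\to b$ and $a'\to b'$ are edges with no common vertex, the pair $(\{a,a'\},\{b,b'\})$ forces an edge $b\to a'$ or $b'\to a$. Only the listed paths and cycles have these two properties.

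Conversely, in a listed digraph the edges from $I$ to $J$ have no common vertices, so there are at most two of them. If there are two, they are joined by an edge from $J$ to $I$. Hence $\omega(I,J)\leq 1$ for every pair.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
Let $n=2$, $a_{10}=a_{20}=a_{21}=1$, and $a_{12}=t$. The ideals are
\[
(x_1^{t+1},\,x_2^2,\,x_1x_2)\qquad\text{and}\qquad(x_1^{t+1},\,x_2^2,\,(x_1+x_2)^2).
\]
We have $\dim\A_G=t+2$ and $\dim\B_G=\min(t+2,4)$. These agree exactly when $|t-1|\leq 1$.
\end{example}

\begin{example}
\label{ex:graphs}
For an undirected graph all the $\omega(I,J)$ vanish, so Theorem~\ref{th:suff} recovers the basis theorem \cite[Theorem~3.1]{PS}. Now multiply each $m_I$ by $x_{\min I}$. The family stays monotone, and every $\omega(I,J)$ becomes $\pm1$. So this family is tight too.
\end{example}

\begin{example}
Start from the complete graph, for which $d_I(i)=n+1-|I|$, and fix $s$ with $n/2<s\leq n$. For each set $L$ of size $s$, either keep $m_L$ or divide it by one of its variables. The result is monotone. At most one of the sets $I$, $J$, $I\cup J$ has size $s$, so every pair is balanced. This gives $(s+1)^{\binom ns}$ tight families.
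\end{example}

\section{Deletion and contraction}
\label{sec:dc}

Let $d$ be a monotone family, and let $i$ be a vertex with $d_V(i)>0$. The following two operations are defined only at such vertices.
\begin{itemize}
\item The \emph{deletion} $d\backslash i$ is the family on $V$ obtained by subtracting one from $d_I(i)$ for every $I\ni i$.
\item The \emph{contraction} $d/i$ is the restriction of $d$ to the subsets of $V\setminus\{i\}$.
\end{itemize}
For a digraph they delete and contract an edge from $i$ to the root. Neither operation changes $e(I,J)$ for any pair that remains. If $\Gamma$ carries $d$, then it carries $d\backslash i$, and its induced subgraph carries $d/i$. We write $d|_J$ for the restriction of $d$ to the subsets of $J$.

Put $\partial=\partial/\partial x_i$, and let $S'=\ker\partial$ be the polynomial ring in the other variables. If $i\in I$, then $S=S'[x_I]$, and $\partial$ maps the principal ideal $(x_I^{D_I})$ bijectively onto $(x_I^{D_I-1})$. If $i\notin I$, then $\partial$ maps $(p_I)$ onto itself with kernel $p_IS'$. In particular $\partial\J_d=\J_{d\backslash i}$.

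\begin{lemma}
\label{lem:dc}
\begin{enumerate}
\item $\Hilb\I_d=\Hilb\I_{d/i}+q\Hilb\I_{d\backslash i}$, and the same identity holds for the algebras $\A$.
\item The sequence $\B_{d/i}\to\B_d\xrightarrow{\ \partial\ }\B_{d\backslash i}\to 0$ is exact.
\item For every monotone family $d$, the standard monomials span $\B_d$. Thus $\Hilb\I_d\leq\Hilb\J_d$ coefficientwise.
\item If $d$ is tight, then $d/i$ and $d\backslash i$ are tight, and $\B_{d/i}\to\B_d$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $m_I$ with $i\in I$ is divisible by $x_i$. Hence $\I_d\cap S'=\I_{d/i}$ and $(\I_d:x_i)=\I_{d\backslash i}$, that is, $\I_d=\I_{d/i}\oplus x_i\I_{d\backslash i}$.

(2) The map $\partial$ is surjective and kills $S'$. If $\partial f\in\J_{d\backslash i}$, then $\partial f=\partial g$ for some $g\in\J_d$, and $f-g\in S'$.

(3) We use induction on $|V|$ and then on $D_V$. The claim is clear if $V=\emptyset$ or $D_V=0$. Otherwise choose $i$ with $d_V(i)>0$. The standard monomials of $d$ are those of $d/i$, together with the $x_iu$ for $u$ standard for $d\backslash i$. Since $\partial(x_iu)$ is a nonzero scalar multiple of $u$, part (2) completes the induction.

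(4) By the previous parts,
\[
\dim\B_d\leq\dim\B_{d/i}+\dim\B_{d\backslash i}\leq\dim\A_{d/i}+\dim\A_{d\backslash i}=\dim\A_d .
\]
If $d$ is tight, both inequalities are equalities.
\end{proof}

We will repeatedly use a consequence of the binomial formula: for non-negative integers $a,b,c$,
\begin{equation}
(u\pm v)^c\in(u^a,v^b)\qquad\text{if } c\geq a+b-1.
\label{eq:binomial}
\end{equation}

\section{Three-term syzygies and proof of Theorem~\ref{th:suff}}
\label{sec:syz}

Let $F_d=\bigoplus_{I\neq\emptyset}(p_I)$ be the external direct sum of the principal ideals, graded by the degrees of polynomials. Adding the components gives a surjection $F_d\to\J_d$, whose kernel is the module of syzygies. Let $Z_d(I,J)$ be the part of this kernel supported on the three summands $I$, $J$, $I\cup J$. Define
\[
H_d=\sum_{(I,J)\text{ balanced}}Z_d(I,J),\qquad M_d=F_d/H_d .
\]
The module $M_d$ surjects onto $\J_d$. Our aim is to show that it is no larger than $\I_d$.

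Suppose that $d_V(i)>0$. Applying $\partial$ to each component gives a surjection $F_d\to F_{d\backslash i}$ with kernel $F_{d/i}$. The next lemma says that three-term syzygies can be integrated.

\begin{lemma}
\label{lem:integrate}
If $(I,J)$ is balanced, then $\partial Z_d(I,J)=Z_{d\backslash i}(I,J)$.
\end{lemma}

\begin{proof}
The derivative of a syzygy is a syzygy, so only surjectivity needs proof. Put $U=I\cup J$. If $i\notin U$, then $p_I,p_J,p_U\in S'$, and we can integrate each component in $x_i$ with zero constant term. Otherwise we may assume that $i\in I$.

We claim that
\begin{equation}
(p_I,p_J,p_U)\cap S'=p_JS'.
\label{eq:intersection}
\end{equation}
Choose $j\in J$, and let $T$ be the polynomial ring in the variables other than $x_i$ and $x_j$. With $u=x_I$ and $v=x_J$, we have $S=T[u,v]$ and $S'=T[v]$. The three generators lie in $\K[u,v]$. So it suffices to show that the ideal they generate in $\K[u,v]$ contains no power $v^k$ with $k<D_J$. By homogeneity, such a power would lie in $(u^{D_I},w^{D_U})$, where $w=u+v$.

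We have $r(I,J)\geq d_U(i)\geq d_V(i)\geq1$. Hence $D_I,D_U\geq 1$. Since $\omega(I,J)\geq-1$, equation~\eqref{eq:key} gives $D_J\leq D_I+D_U-1$. Thus $k=a+b$ for some $0\leq a<D_I$ and $0\leq b<D_U$. The monomial $u^aw^b$ occurs in $v^k=(w-u)^k$ with a nonzero coefficient. So $v^k\notin(u^{D_I},w^{D_U})$, and~\eqref{eq:intersection} follows.

Now take an element of $Z_{d\backslash i}(I,J)$. Choose antiderivatives $f_I\in(p_I)$, $f_J\in(p_J)$, $f_U\in(p_U)$ of its components. Their sum $g$ satisfies $\partial g=0$, so $g\in p_JS'$ by~\eqref{eq:intersection}. Then $(f_I,f_J-g,f_U)$ lies in $Z_d(I,J)$ and has the required derivative.
\end{proof}

\begin{corollary}
\label{cor:M}
For any monotone family $d$ and any vertex $i$ with $d_V(i)>0$,
\[
\Hilb M_d\leq\Hilb M_{d/i}+q\Hilb M_{d\backslash i}.
\]
\end{corollary}

\begin{proof}
The families $d$ and $d\backslash i$ have the same balanced pairs, so $\partial H_d=H_{d\backslash i}$. Therefore $\partial$ induces a surjection $M_d\to M_{d\backslash i}$ of degree $-1$, whose kernel is the image of $F_{d/i}$. This image is a quotient of $M_{d/i}$, because $H_{d/i}\subseteq H_d$.
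\end{proof}

It remains to treat the families that admit no deletion.

\begin{lemma}
\label{lem:base}
Let $d$ satisfy the hypotheses of Theorem~\ref{th:suff}, with $V\neq\emptyset$ and $D_V=0$. Then $M_d$ is the image of the single summand $(p_V)=S$.
\end{lemma}

\begin{proof}
Call a set $I$ \emph{absorbed} if the image of the summand $(p_I)$ in $M_d$ lies in the image of $(p_V)$. The definition of $H_d$ gives the following rule. Let $(I,J)$ be balanced, and let $L$ be one of $I$, $J$, $I\cup J$. If $p_L$ lies in the ideal generated by the polynomials of the absorbed sets among the other two, then $L$ is absorbed.

If no edge of $\Gamma$ joins $I$ to $J$, then $e(I,J)=e(J,I)=0$. Such a pair is balanced, and $D_{I\cup J}=D_I+D_J$. It follows that every connected component $C$ of $\Gamma$ has $p_C=1$ and is absorbed. If $J\subset C$ and both $J$ and $C\setminus J$ are nonempty and connected, then $J$ is absorbed, by the rule applied to $(J,C\setminus J)$.

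Next we show that every connected $I\subsetneq C$ is absorbed, by downward induction on $|I|$. Let $J$ be a component of $C\setminus I$, and put $U=I\cup J$. Every component of $C\setminus I$ is adjacent to $I$. So $C\setminus J$ and $U$ are connected, and both $J$ and $U$ are absorbed. No edge joins $J$ to $V\setminus U$. Hence $d_U(j)=d_V(j)=0$ for $j\in J$, that is, $r(J,I)=0$. The pair $(J,I)$ is balanced, so~\eqref{eq:key} gives $D_I\geq D_J+D_U-1$. By~\eqref{eq:binomial}, $p_I\in(p_J,p_U)$, and $I$ is absorbed.

Finally, a disconnected set is a union $I\cup J$ of two smaller sets with no edges between them. Then $p_{I\cup J}\in(p_I,p_J)$ by~\eqref{eq:binomial}, and the set is absorbed by induction on its size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
We prove that $\Hilb M_d\leq\Hilb\I_d$, by induction on $|V|$ and then on $D_V$. If $V=\emptyset$, both sides vanish. If $D_V=0$, then $\I_d=S$, and Lemma~\ref{lem:base} applies. Otherwise choose $i$ with $d_V(i)>0$. Both $d/i$ and $d\backslash i$ satisfy the hypotheses of the theorem, so the inequality follows from Corollary~\ref{cor:M} and Lemma~\ref{lem:dc}(1).

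Together with Lemma~\ref{lem:dc}(3), this gives
\[
\Hilb\I_d\leq\Hilb\J_d\leq\Hilb M_d\leq\Hilb\I_d .
\]
Hence $d$ is tight, and $M_d\to\J_d$ is an isomorphism.
\end{proof}

\section{Proof of Theorems~\ref{th:strict} and~\ref{th:digraph}}
\label{sec:converse}

In both theorems, sufficiency is a case of Theorem~\ref{th:suff}. For necessity we show that an unbalanced pair would make a power of $x_J$ vanish too early.

For distinct vertices of a monotone family, draw an \emph{arrow} $k\to l$ if $d_L(k)>d_{L\cup\{l\}}(k)$ for every $L$ with $k\in L$ and $l\notin L$. A strict family has all arrows. The arrows of a digraph are its edges between distinct vertices of $V$. Arrows between remaining vertices persist under deletion and contraction. Call $i\in I$ a \emph{target} of $I$ if it can be reached from every vertex of $I$ along arrows inside $I$.

\begin{lemma}
\label{lem:vanish}
Let $d$ be tight, with $d_V(k)>0$ for all $k\in V$. Suppose that $\omega(I,J)\leq-2$ and that $I$ has a target. Then $x_J^{D_J-1}\in\J_{d|_J}$.
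\end{lemma}

\begin{proof}
Let $i$ be a target of $I$, and put $U=I\cup J$. First contract the vertices outside $U$, which is possible by monotonicity. Then apply deletions at vertices of $I$ until $d_U(i)=1$ and $d_U(k)=0$ for the other $k\in I$. By Lemma~\ref{lem:dc}(4) the new family is tight. It has the same $\omega(I,J)$ and the same restriction to $J$, and now $r(I,J)=1$. In this family~\eqref{eq:key} gives $D_J-1\geq D_I+D_U-1$. So $x_J^{D_J-1}\in(p_I,p_U)$ by~\eqref{eq:binomial}.

Now contract the vertices of $I$ in order of increasing distance to $i$ along arrows inside $I$. The contraction at $i$ is allowed. Each later vertex $k$ has an arrow to a vertex $l$ already removed. If $W$ is the current vertex set, then $d_W(k)>d_{W\cup\{l\}}(k)\geq 0$, so the contraction at $k$ is allowed too. By Lemma~\ref{lem:dc}(4), each step gives an injection of power algebras. Hence $x_J^{D_J-1}$ already vanishes in $\B_{d|_J}$.
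\end{proof}

\begin{lemma}
\label{lem:nonvanish}
Let $d$ be any monotone family on $J$. If $J$ has a target $j$ with $d_J(j)>0$, then either $d$ is not tight or $x_J^{D_J-1}\notin\J_d$. In fact the second alternative always holds.
\end{lemma}

\begin{proof}
Write $m_J/x_j=\prod_k x_k^{c_k}$, and let $\Delta=\prod_k(\partial/\partial x_k)^{c_k}$. We claim that $\sum_{k\in L}c_k<D_L$ for every nonempty $L\subseteq J$. We always have $c_k\leq d_J(k)\leq d_L(k)$. If $j\in L$, the first inequality is strict at $k=j$. If $j\notin L$, some arrow $k\to l$ leaves $L$, and the second inequality is strict at $k$.

Thus $\Delta$ differentiates $x_L$ fewer than $D_L$ times, and it maps $(p_L)$ into $(x_L)$. So the functional $f\mapsto(\Delta f)(0)$ vanishes on $\J_d$. Its value on $x_J^{D_J-1}$ is $(D_J-1)!\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strict}]
Suppose that a strict family is tight and has an unbalanced pair. We may order the pair so that $\omega(I,J)\leq-2$. Every vertex of every set is a target. So Lemma~\ref{lem:vanish} contradicts Lemma~\ref{lem:nonvanish} for $d|_J$.
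\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:digraph}]
Let the family of $G$ be tight, with all $a_{i0}>0$. Suppose that some pair of connected sets has $\omega(I,J)\leq-2$, and choose one with $|I|$ minimal. For a digraph, $\omega$ is additive in each argument.

We first show that $I$ is strongly connected. Let $I=I_1\sqcup I_2$ be a partition into two nonempty connected sets. By minimality $\omega(I_1,J)$ and $\omega(I_2,J)$ are at least $-1$, so both equal $-1$. In particular $J\cup I_1$ and $J\cup I_2$ are connected. Minimality now gives
\[
-1\leq\omega(I_1,J\cup I_2)=-1+\omega(I_1,I_2),
\]
and likewise with $I_1$ and $I_2$ exchanged. Hence $\omega(I_1,I_2)=0$.

If $I$ were not strongly connected, it would have a strong component $X\neq I$ receiving no edges from $I\setminus X$. Let $I_2$ be a connected component of $I\setminus X$, and let $I_1=I\setminus I_2$. Both sets are connected. There is an edge between them, and all such edges start in $X$. So $\omega(I_1,I_2)>0$, which is impossible. Thus $I$ has a target, and Lemma~\ref{lem:vanish} gives $x_J^{D_J-1}\in\J_{d|_J}$.

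The family $d|_J$ comes from the digraph on $J\cup\{0\}$ obtained by merging all other vertices into the root. We modify this digraph so that $J$ has a target. Fix $j\in J$ and a spanning tree of the subgraph of $\Gamma$ induced on $J$, rooted at $j$. For each vertex $b\neq j$ that has no edge to its parent $a$, replace one edge $a\to b$ and one edge $b\to0$ by the edges $b\to a$ and $a\to0$. This is possible because each vertex gives up at most one edge to the root.

Each replacement preserves the number of edges leaving every subset of $J$, so the power ideal does not change. In the new digraph $j$ is a target of $J$ and still has an edge to the root. Lemma~\ref{lem:nonvanish} gives $x_J^{D_J-1}\notin\J_{d|_J}$, a contradiction.
\end{proof}

\section{Relation to zonotopal algebras}
\label{sec:zonotopal}

For an undirected graph, $\B_G$ is a central zonotopal algebra. The second family in Example~\ref{ex:graphs} gives the external one, whose dimension counts forests. Its monomial basis is known: see \cite[Theorem~11.2]{PS} for complete graphs and Desjardins~\cite{Des} for general graphs. Ardila and Postnikov~\cite{AP} and Holtz and Ron~\cite{HR} developed zonotopal algebras for arbitrary vector configurations. Lenz~\cite{Lenz} treated families between the internal, central, and external cases, and Crowley and Larson~\cite{CL} gave a cohomological approach. In these works the exponents are derived from the ranks and sizes of flats of a matroid. Here they come from an arbitrary monotone family, and the question is which exponents work.

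Using a derivative to perform deletion and contraction, as in Lemma~\ref{lem:dc}(2), is standard in this subject; compare~\cite{AP}. The relations among $p_I$, $p_J$, and $p_{I\cup J}$ were used by Shan~\cite{Shan}, following Schenck~\cite{Sch}. Shan proved that they generate all syzygies for linear degree functions in three variables. The generation of syzygies of powers of linear forms by syzygies in two variables also appears in the study of free multiarrangements~\cite{DFMS}. The step added here is Lemma~\ref{lem:integrate}, which identifies a numerical condition under which such relations pass through deletion and contraction.

\section{Degree functions and Betti numbers}
\label{sec:rho}

A \emph{degree function} is a weakly decreasing sequence $\rho=(\rho_1,\dots,\rho_n)$ of non-negative integers. It defines the monotone family $d_I(i)=\rho_{|I|}$, with algebras $\A_\rho$ and $\B_\rho$. The exponent vectors of the standard monomials are the \emph{$\rho$-parking functions}. If $\rho_n=0$, both algebras vanish. Write $\delta_t=\rho_t-\rho_{t+1}$.

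\begin{theorem}
\label{th:rho}
Let $\rho_1>\dots>\rho_n>0$. For $n\leq2$ we always have $\Hilb\A_\rho=\Hilb\B_\rho$. For $n\geq3$ the equality holds if and only if, for some integer $k$, either
\begin{enumerate}
\item $\delta=(k+\varepsilon,k,\dots,k)$ with $\varepsilon\in\{-1,0,1\}$, or
\item $n=4$ and $\delta=(k,k\pm1,k)$.
\end{enumerate}
In case {\rm(1)}, with $l=\rho_n$,
\[
\dim\B_\rho=l\,(l+kn)^{n-1}+\varepsilon\,n\,l\,\bigl(l+k(n-1)\bigr)^{n-2}.
\]
\end{theorem}

\begin{proof}
The family is strict. For sets of sizes $s$ and $t$ with $s+t\leq n$, the number $\omega(I,J)$ equals
\[
\omega_{s,t}=s(\rho_s-\rho_{s+t})-t(\rho_t-\rho_{s+t}).
\]
By Theorem~\ref{th:strict} we must solve the inequalities $|\omega_{s,t}|\leq1$. We have $\omega_{s,s}=0$ and
\[
\omega_{1,t}=\delta_1+\dots+\delta_{t-1}-(t-1)\delta_t,\qquad
\omega_{2,3}=2\delta_2-\delta_3-\delta_4 .
\]
For $n\leq2$ there is no condition. For $n=3$ the only one is $|\delta_1-\delta_2|\leq1$.

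Let $n\geq4$, and put $k=\delta_3$, $\alpha=\delta_1-k$, $\beta=\delta_2-k$. The conditions on $\omega_{1,2}=\alpha-\beta$ and $\omega_{1,3}=\alpha+\beta$ say that $|\alpha|+|\beta|\leq1$. For $n=4$ there are no others, and we obtain (1) and (2).

For $n\geq5$, induction on $t\geq4$ gives $\omega_{1,t}=\alpha+\beta-(t-1)(\delta_t-k)$, which forces $\delta_t=k$. Then $\omega_{2,3}=2\beta$ forces $\beta=0$. Conversely, in case (1) we have $\omega_{1,t}=\varepsilon$ and $\omega_{s,t}=0$ for all $s,t\geq2$.

For $\varepsilon=0$ the dimension is $l(l+kn)^{n-1}$, by \cite[Section~4.2]{PS}. Raising $\rho_1$ from $c$ to $c+1$, where $c\geq\rho_2$, adds the standard monomials $x_i^cu$, with $u$ standard for $(\rho_2,\dots,\rho_n)$ in the other variables. There are $n\,l\,(l+k(n-1))^{n-2}$ of them.
\end{proof}

All eighteen degree functions tabulated in \cite[Section~12]{PS} belong to this list. For example, $(9,8,6,4,2)$ has $k=l=2$ and $\varepsilon=-1$, and the formula gives the tabulated dimension $31472$. The two failures reported there, $(9,6,3,1)$ and $(9,7,5,4,3)$, both have $\omega_{1,3}=2$.

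Postnikov and Shapiro call $\rho$ \emph{almost linear} if the $\delta_t$ take at most two consecutive values. They knew of no other degree function with equal Hilbert series. By Theorem~\ref{th:rho}, there is none with $\rho_1>\dots>\rho_n>0$. With repeated values there is one.

\begin{example}
\label{ex:331}
Let $\rho=(3,3,1)$. Then $\A_\rho=S/(x_1^3,x_2^3,x_3^3,x_1x_2x_3)$ has graded dimensions $1,3,6,6,3$. By~\eqref{eq:binomial}, $\B_\rho$ is the quotient of $S/(x_1^3,x_2^3,x_3^3)$ by a single cubic. The latter algebra has graded dimensions $1,3,6,7,6,3,1$, so those of $\B_\rho$ are at least $1,3,6,6,3$. Thus the family is tight, although $\omega_{1,2}=-2$. In particular, strictness cannot be dropped from Theorem~\ref{th:strict}.
\end{example}

Conjecture~6.10 of~\cite{PS} asserts that a monotone monomial ideal and a deformation of it have the same graded Betti numbers whenever their quotients have the same dimension. The ideals $\J_d$ are deformations in this sense, by \cite[Lemma~5.1]{PS}, and the case of degree functions is singled out in \cite[Section~12]{PS}.

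\begin{corollary}
\label{cor:betti}
Let $n\geq3$ and $k\geq2$. Put $\rho_1=k(n-1)$ and $\rho_t=1+k(n-t)$ for $t\geq2$. Then $\Hilb\A_\rho=\Hilb\B_\rho$. The ideal $\I_\rho$ has $2^n-1$ minimal generators, while $\J_\rho$ has at most $2^n-1-n$. Hence their Betti numbers differ.
\end{corollary}

\begin{proof}
Here $\delta=(k-1,k,\dots,k)$, so Theorem~\ref{th:rho} applies. In a strict family no $m_I$ divides another. For $I=V\setminus\{i\}$ we have
\[
D_I=(n-1)(k+1)=D_{\{i\}}+D_V-1 .
\]
So $p_I\in(p_{\{i\}},p_V)$ by~\eqref{eq:binomial}, and these $n$ generators are redundant.
\end{proof}

For $n=3$ and $k=4$ this is $\rho=(8,5,1)$, one of the entries in the table of~\cite{PS}. Both algebras have dimension $142$. The monomial ideal needs seven generators, whereas
\[
\J_\rho=\bigl(x_1^8,\;x_2^8,\;x_3^8,\;(x_1+x_2+x_3)^3\bigr).
\]

\end{document}
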